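\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\numberwithin{equation}{section}

\DeclareMathOperator{\con}{Con}
\DeclareMathOperator{\cg}{Cg}
\DeclareMathOperator{\rgic}{RGICon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\te}{\tau_{\mathrm{e}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\qrsi}{\Q_{\mathrm{RSI}}}
\newcommand{\qrfsi}{\Q_{\mathrm{RFSI}}}
\newcommand{\qrgi}{\Q_{\mathrm{RGI}}}
\newcommand{\qml}{\Q_{\mathrm{ML}}}
\newcommand{\ispu}{\mathbb{ISP}_{u}}
\newcommand{\aD}{\forall^{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
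\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Global representations of relatively congruence-distributive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campercholi proved that a relatively congruence-distributive algebra is a global subdirect product of relatively globally indecomposable algebras, provided that the ambient quasivariety has a near-unanimity term and that its relatively subdirectly irreducible members form an almost universal class. We remove the first hypothesis and weaken the second. For relatively congruence-distributive quasivarieties in a countable language, the weakened condition is necessary and sufficient for the indecomposable members to globally represent the quasivariety.

It follows that every filtral quasivariety has such a representation, whereas G\"odel algebras and nondistributive varieties of lattices do not. We describe the indecomposable factors by a minimal failure of congruence permutability, and we list them for implication algebras, where they may have infinite subdirect width.
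\end{abstract}

\maketitle

\section{Introduction}

This paper determines which relatively congruence-distributive (RCD) quasivarieties in a countable language satisfy the analogue of Birkhoff's subdirect representation theorem for global subdirect products.

A subdirect product is global, in the sense of Krauss and Clark \cite{KC}, if it contains every tuple that locally agrees with its members, where ``locally'' refers to the topology generated by the equalizers. Such products are an algebraic form of sheaf representation. Vaggione \cite[Problem~17]{V22} asks for a small class of factors that suffices to represent all members of a given quasivariety $\Q$ in this way. No such class can omit a relatively globally indecomposable (RGI) algebra, so the best possible outcome is that the RGI algebras suffice.

Gramaglia and Vaggione \cite{GV} studied this question for varieties of lattice expansions, and finite RCD algebras are treated in \cite{V19,CVZ}. The closest earlier result is the main theorem of Campercholi \cite[Section~7]{C26}. It says that the RGI-congruences of an RCD algebra $\A\in\Q$ form a global spectrum under two assumptions:
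\begin{enumerate}[label=(\alph*)]
\item $\Q$ has a near-unanimity term;
\item the class $\qrsi$ of relatively subdirectly irreducible members of $\Q$ is almost universal.
\end{enumerate}
The proof rests on an infinitary Baker--Pixley theorem and an induction bounded by the arity of the term. The same paper shows that (a) is needed if the factors are to have bounded subdirect width.

We show that (a) is not needed for the factors to be indecomposable, and we find the exact replacement for (b). Call an element of an algebra in $\qrsi$ \emph{marked} if its class modulo the relative monolith is not a singleton. A nontrivial algebra is a \emph{marked limit} if it has an element all of whose existential properties are also properties of marked elements. The class $\qml$ of marked limits lies between $\qrsi$ and $\ispu(\qrsi)$, so it equals $\qrsi$ under (b).

Our main result, Theorem~\ref{thm:main}, holds in every quasivariety: each RCD algebra has a global spectrum whose factors are RGI algebras or marked limits. In particular, Campercholi's conclusion holds whenever
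\begin{equation}\label{eq:cond}
\qml\sub\qrgi.
\end{equation}
Theorem~\ref{thm:char} gives the converse. If $\Q$ is RCD, and either has a countable language or is finitely generated, then $\qrgi$ globally represents $\Q$ if and only if (\ref{eq:cond}) holds. We do not know whether the converse extends to arbitrary RCD quasivarieties in uncountable languages.

Condition (\ref{eq:cond}) is strictly weaker than (b), even for finitely generated varieties with a majority term. It fails for G\"odel algebras and for every nondistributive variety of lattices. Relative distributivity, on the other hand, cannot be dropped: a sixteen-element algebra shows that (a) and (b) alone do not yield any global representation by RGI factors.

The proof of the main theorem follows the pattern of Birkhoff's. Given an unsolvable system, we take a congruence maximal among those near which the system cannot be solved, and show that the quotient is RGI or a marked limit. The converse is obtained by realizing a decomposable marked limit as the stalk at infinity of a sequence of subdirectly irreducible algebras. For this we must first bring its cardinality down to at most $\aleph_1$, which is done with an iterated ultrapower.

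Section~\ref{sec:prelim} recalls the notions we use. Section~\ref{sec:rgi} characterizes the RGI algebras that are RCD and not relatively finitely subdirectly irreducible. Section~\ref{sec:main} proves the representation theorem, and Section~\ref{sec:converse} contains its converse and the examples. Section~\ref{sec:impl} works out the case of implication algebras.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{C26} and refer to \cite{BS} for general background. Throughout, $\Q$ is a quasivariety and relative notions refer to $\Q$. For varieties we drop the word ``relative'' and the prefix R.

For a class $\mathcal K$, let $\con_{\mathcal K}(\A)$ be the set of congruences of $\A$ whose quotient is isomorphic to a member of $\mathcal K$. For $\A\in\Q$, the set $\con_\Q(\A)$ is an algebraic lattice with bounds $\Delta$ and $\nabla$, in which meets and directed joins are intersections and unions. Its join is written $\sqcup$, and $\cg_\Q(F)$ is its least member containing $F\sub A^2$. The algebra $\A$ is RCD if this lattice is distributive, and $\Q$ is RCD if all its members are.

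Each $\Q$-congruence is the intersection of the completely meet-irreducible (CMI) $\Q$-congruences above it. In an RCD algebra, CMI congruences are meet-prime. A nontrivial algebra is \emph{relatively subdirectly irreducible} (RSI) if $\Delta$ is CMI, and then the unique cover of $\Delta$ is its \emph{monolith}. It is \emph{relatively finitely subdirectly irreducible} (RFSI) if $\Delta$ is meet-irreducible. A class is \emph{almost universal} if it becomes universal when the trivial algebras are added. The least universal class containing $\mathcal K$ is $\ispu(\mathcal K)$.

We recall that
\begin{equation}\label{eq:fsi}
\qrfsi\sub\ispu(\qrsi).
\end{equation}
Indeed, given finitely many pairs outside $\Delta$ in an RFSI algebra, the $\Q$-congruences they generate share a pair outside $\Delta$. A CMI congruence omitting that pair omits them all. So each existential sentence true in the algebra is true in an RSI quotient.

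\subsection{Systems and global spectra}

For a finite $F\sub A^2$ put $\e(F):=\{\theta\in\con(\A):F\sub\theta\}$, and write $\e(p)$ for $\e(\{p\})$. These sets are a base for a topology $\te$.

A \emph{system} on $\Sigma\sub\con_\Q(\A)$ is a map $\Sy\colon\Sigma\to A$. An element $c$ \emph{solves $\Sy$ on} a set $u$ of congruences if $\pr{c}{\Sy(\sigma)}\in\sigma$ for all $\sigma\in\Sigma\cap u$. It is a \emph{solution} if it solves $\Sy$ on $\Sigma$. For $\theta\in\con_\Q(\A)$, not necessarily in $\Sigma$, we say that $c$ \emph{solves $\Sy$ near $\theta$} if it solves $\Sy$ on $\e(F)$ for some finite $F\sub\theta$. We call $\Sy$ a \emph{$\te$-system} if it can be solved near each member of $\Sigma$. Every $\te$-system is \emph{coherent}:
\[
\pr{\Sy(\sigma)}{\Sy(\delta)}\in\delta\qquad\text{whenever }\sigma,\delta\in\Sigma\text{ and }\sigma\sub\delta.
\]

The set $\Sigma$ is \emph{$\te$-complete} if every $\te$-system on it has a solution. It is a \emph{global spectrum} if, in addition, $\bigcap\Sigma=\Delta$. By \cite[Section~4]{C26}, a subdirect product is global exactly when its projection kernels form a global spectrum, and the reader may take this as the definition. A class $\mathcal F\sub\Q$ \emph{globally represents} $\Q$ if every $\A\in\Q$ has a global spectrum contained in $\con_{\mathcal F}(\A)$.

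An algebra $\F\in\Q$ is RGI if every global spectrum $\Sigma\sub\con_\Q(\F)$ contains $\Delta$. RSI algebras are RGI. Trivial algebras are not, since their empty spectrum is global. We write $\rgic_\Q(\A)$ for $\con_{\qrgi}(\A)$, and call $\A$ \emph{RGI-spectral} if this set is a global spectrum. The quasivariety is RGI-spectral if all its members are.

Systems and their solutions pass to and from quotients by the correspondence theorem \cite[Section~3]{C26}. Thus $\A/\theta$ fails to be RGI if and only if there is a $\te$-complete $\Lambda\sub\con_\Q(\A)$ with $\bigcap\Lambda=\theta\notin\Lambda$.

\section{RCD globally indecomposable algebras}\label{sec:rgi}

Intersections of infinitely many congruences need not commute with joins. The next lemma is our substitute. It is a variant of the argument in \cite[Section~6]{C26} about finite sets that minorize a global spectrum.

\begin{lem}\label{lem:glue}
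Let $\A$ be RCD, let $\Lambda\sub\con_\Q(\A)$, and let $\alpha_1,\dots,\alpha_k\in\con_\Q(\A)$ satisfy $\bigcap_i\alpha_i=\bigcap\Lambda$. Suppose that $a,c_1,\dots,c_k\in A$ are such that
\[
\pr{c_i}{c_j}\in\alpha_i\sqcup\alpha_j\quad\text{and}\quad\pr{a}{c_i}\in\alpha_i\sqcup\delta
\]
for all $i,j$ and all $\delta\in\Lambda$. Then $\pr{a}{c_i}\in\alpha_i$ for all $i$.
\end{lem}

\begin{proof}
Put $\beta_j:=\alpha_j\sqcup\cg_\Q(a,c_j)$. For each $\delta\in\Lambda$, distributivity gives
\[
\bigcap_j\beta_j\sub\bigcap_j(\alpha_j\sqcup\delta)=\Bigl(\bigcap_j\alpha_j\Bigr)\sqcup\delta=\delta.
\]
Hence $\bigcap_j\beta_j\sub\bigcap\Lambda\sub\alpha_i$ for every $i$. Let $\gamma\supseteq\alpha_i$ be CMI. Since $\gamma$ is meet-prime, it contains some $\beta_j$. It then contains both $\pr{a}{c_j}$ and $\pr{c_j}{c_i}$, and so $\pr{a}{c_i}\in\gamma$. Intersecting over all such $\gamma$ finishes the proof.
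\end{proof}

Let $\alpha,\beta\in\con_\Q(\F)\setminus\{\Delta\}$ with $\alpha\cap\beta=\Delta$. We say that $\pr ab\in F^2$ is a \emph{critical pair} for $\alpha,\beta$ if $\pr ab\notin\alpha\circ\beta$, but
\[
\pr ab\in(\alpha\sqcup\delta)\circ(\beta\sqcup\delta)\qquad\text{for all }\delta\in\con_\Q(\F)\setminus\{\Delta\}.
\]
Taking $\delta=\alpha$ shows that a critical pair belongs to $\alpha\sqcup\beta$. So it witnesses a failure of permutability that disappears in every proper relative quotient.

The following proposition extends the characterizations in \cite[Section~6]{C26} and \cite[Corollary~7]{V19} beyond finite subdirect width.

\begin{prop}\label{prop:crit}
Let $\F$ be RCD, and let $\alpha,\beta\in\con_\Q(\F)\setminus\{\Delta\}$ satisfy $\alpha\cap\beta=\Delta$. The following are equivalent:
\begin{enumerate}
\item $\F$ is RGI.
\item $\con_\Q(\F)\setminus\{\Delta\}$ is not $\te$-complete.
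\item There is a critical pair for $\alpha,\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
We repeatedly use the identity $(\alpha\sqcup\delta)\cap(\beta\sqcup\delta)=\delta$.

(1)$\Rightarrow$(2). The set in (2) has intersection $\Delta$ and does not contain $\Delta$.

(2)$\Rightarrow$(3). Let $\Sy$ be an unsolvable $\te$-system on this set, and put $a:=\Sy(\alpha)$ and $b:=\Sy(\beta)$. For each $\delta\neq\Delta$, coherence gives
\[
\pr{a}{\Sy(\delta)}\in\alpha\sqcup\delta\quad\text{and}\quad\pr{\Sy(\delta)}{b}\in\beta\sqcup\delta.
\]
If some $c$ satisfied $\pr ac\in\alpha$ and $\pr cb\in\beta$, we would have $\pr{c}{\Sy(\delta)}\in\delta$ for all $\delta\neq\Delta$, and $c$ would be a solution. Therefore $\pr ab$ is critical.

(3)$\Rightarrow$(1). Let $\pr ab$ be critical, and suppose that $\Lambda\sub\con_\Q(\F)\setminus\{\Delta\}$ is a global spectrum. For $\delta\in\Lambda$ choose $\Sy(\delta)$ with
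\[
\pr{a}{\Sy(\delta)}\in\alpha\sqcup\delta\quad\text{and}\quad\pr{\Sy(\delta)}{b}\in\beta\sqcup\delta.
\]
These conditions determine $\Sy(\delta)$ modulo $\delta$. By algebraicity, they still hold when $\delta$ is replaced in the two joins by $\cg_\Q(G)$, for a suitable finite $G\sub\delta$. Hence $\Sy(\delta)$ solves $\Sy$ on $\e(G)$, and $\Sy$ is a $\te$-system.

Let $c$ be a solution. Then $\pr ca\in\alpha\sqcup\delta$ and $\pr cb\in\beta\sqcup\delta$ for all $\delta\in\Lambda$. Since $\pr ab\in\alpha\sqcup\beta$, Lemma~\ref{lem:glue} yields $\pr ca\in\alpha$ and $\pr cb\in\beta$. This contradicts $\pr ab\notin\alpha\circ\beta$.
\end{proof}

As a first consequence, the Nachbin-type criterion of \cite[Section~7.3]{C26} has a version with no hypothesis on $\Q$.

\begin{cor}\label{cor:nachbin}
For an RCD algebra $\A$ the following are equivalent:
\begin{enumerate}
\item $\alpha\sqcup\beta=\alpha\circ\beta$ for all $\alpha,\beta\in\con_\Q(\A)$.
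\item Every RGI homomorphic image of $\A$ is RFSI.
\end{enumerate}
\end{cor}

\begin{proof}
Property (1) passes to relative quotients and excludes critical pairs, so it implies (2) by Proposition~\ref{prop:crit}.

Suppose that $\pr ab\in(\alpha\sqcup\beta)\setminus(\alpha\circ\beta)$. By algebraicity and Zorn's lemma, there is a maximal $\theta\in\con_\Q(\A)$ with $\pr ab\notin\alpha'\circ\beta'$, where $\alpha':=\alpha\sqcup\theta$ and $\beta':=\beta\sqcup\theta$. Replacing $\theta$ by $\alpha'\cap\beta'$ changes neither $\alpha'$ nor $\beta'$, so $\theta=\alpha'\cap\beta'$. Neither $\alpha'$ nor $\beta'$ equals $\theta$, as otherwise the other one would contain $\pr ab$. By maximality, $\pr{a/\theta}{b/\theta}$ is critical for $\alpha'/\theta,\beta'/\theta$. Thus $\A/\theta$ is RGI and not RFSI.
\end{proof}

\section{Global representation for RCD algebras}\label{sec:main}

An element $m$ of an RSI algebra is \emph{marked} if the monolith contains a pair $\pr{m}{m'}$ with $m'\neq m$. A nontrivial algebra $\B$ is a \emph{marked limit at} $c\in B$ if every existential formula $\varphi(x)$, without parameters, that is true of $c$ in $\B$ is true of some marked element of some RSI algebra. Let $\qml$ be the class of algebras that are marked limits at one of their elements. Directly from the definition,
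\begin{equation}\label{eq:sandwich}
\qrsi\sub\qml\sub\ispu(\qrsi).
\end{equation}

\begin{rem}\label{rem:ml}
If $\Q$ is relatively semisimple, all elements of RSI algebras are marked. If relative congruences are determined by the class of a constant, as in Heyting algebras, that constant is always marked. In both cases $\qml$ consists of all nontrivial members of $\ispu(\qrsi)$.

If $\Q$ is generated by finitely many finite algebras, then $\B$ is a marked limit at $c$ exactly when it is nontrivial and embeds into an RSI algebra with $c$ going to a marked element. To see this, note that there are finitely many RSI algebras up to isomorphism, all finite. Since existential formulas are closed under conjunction, a single marked element $m\in S$ satisfies all those true of $c$. So $\pr{\B}{c}$ embeds into an elementary extension of the finite structure $\pr{\mathbf S}{m}$, that is, into $\pr{\mathbf S}{m}$.
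\end{rem}

A \emph{value} of $a\in A$ is a $\Q$-congruence that is maximal among those omitting $\pr ab$, for some $b\in A$. If $\gamma$ is a value of $a$, then $\gamma$ is CMI and $a/\gamma$ is marked in $\A/\gamma$. By Zorn's lemma, a $\Q$-congruence omitting $\pr ab$ extends to a value of $a$ that still omits it.

\begin{lem}\label{lem:values}
Let $\theta\in\con_\Q(\A)\setminus\{\nabla\}$ be such that $\A/\theta\notin\qml$, and let $a\in A$. There are a finite $F\sub\theta$ and pairs $p_1,\dots,p_k\in A^2\setminus\theta$, with $k\geq1$, such that every value of $a$ that contains $F$ contains some $p_i$.
\end{lem}

\begin{proof}
Some existential formula $\varphi(x)$ is true of $a/\theta$ and of no marked element. We may assume that its matrix is a conjunction of equations and negated equations. Lift its witnesses to $\A$ and evaluate the terms there. The equations give a finite $F\sub\theta$, and the negated equations give pairs $p_i\notin\theta$. If a value $\gamma$ of $a$ contained $F$ and no $p_i$, then $\varphi$ would be true of the marked element $a/\gamma$. Adding any pair outside $\theta$ to the list ensures that $k\geq1$.
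\end{proof}

We can now prove the representation theorem.

\begin{thm}\label{thm:main}
Let $\Q$ be any quasivariety, and let $\A\in\Q$ be RCD. Then every set $\Sigma$ with
\[
\rgic_\Q(\A)\cup\con_{\qml}(\A)\sub\Sigma\sub\con_\Q(\A)
\]
is a global spectrum of $\A$.
\end{thm}

\begin{proof}
Since $\Sigma$ contains all CMI congruences, $\bigcap\Sigma=\Delta$. Suppose, towards a contradiction, that $\Sy$ is an unsolvable $\te$-system on $\Sigma$. We first observe that, for $\delta,\delta'\in\con_\Q(\A)$,
\begin{equation}\label{eq:near}
\text{if $c$ solves $\Sy$ near $\delta$ and $c'$ solves $\Sy$ near $\delta'$, then $\pr{c}{c'}\in\delta\sqcup\delta'$.}
\end{equation}
Indeed, each CMI congruence $\gamma\supseteq\delta\sqcup\delta'$ belongs to $\Sigma$, and both $c$ and $c'$ are congruent to $\Sy(\gamma)$ modulo $\gamma$.

Let $W$ be the set of $\Q$-congruences near which $\Sy$ can be solved. It is an up-set that contains $\Sigma$, and hence $\nabla$. It does not contain $\Delta$. Membership in $W$ is witnessed by a finite set of pairs, so the complement of $W$ is closed under unions of nonempty chains. Choose
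\[
\theta\ \text{maximal in}\ \con_\Q(\A)\setminus W.
\]
Then $\theta\neq\nabla$ and $\theta\notin\Sigma$. Thus $\A/\theta$ is neither RGI nor a marked limit.

For each $\Q$-congruence $\delta\supsetneq\theta$, choose $c_\delta\in A$ and a finite $F_\delta\sub\delta$ such that $c_\delta$ solves $\Sy$ on $\e(F_\delta)$. If $\delta'\supsetneq\theta$ contains $F_\delta$, then $\pr{c_\delta}{c_{\delta'}}\in\delta'$ by (\ref{eq:near}). So $\delta\mapsto c_\delta$ is a $\te$-system.

Since $\A/\theta$ is not RGI, there is a $\te$-complete $\Lambda\sub\con_\Q(\A)$ with $\bigcap\Lambda=\theta\notin\Lambda$. Take $a\in A$ with $\pr{a}{c_\delta}\in\delta$ for all $\delta\in\Lambda$. By (\ref{eq:near}), for $\Q$-congruences $\alpha$ we have
\begin{equation}\label{eq:approx}
\pr{a}{c_\alpha}\in\alpha\sqcup\delta\qquad\text{whenever }\alpha\supsetneq\theta\text{ and }\delta\in\Lambda.
\end{equation}
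Apply Lemma~\ref{lem:values} to $\theta$ and $a$ to obtain $F$ and $p_1,\dots,p_k$. Put
\[
\alpha_i:=\theta\sqcup\cg_\Q(p_i)\qquad\text{and}\qquad\alpha:=\alpha_1\cap\dots\cap\alpha_k.
\]

\medskip\noindent\textbf{Claim I.} $\pr{a}{c_{\alpha_i}}\in\alpha_i$ for all $i$.

\smallskip\noindent If $\alpha=\theta$, this follows from (\ref{eq:near}), (\ref{eq:approx}) and Lemma~\ref{lem:glue}.

Assume that $\alpha\supsetneq\theta$. Since $\pr{c_\alpha}{c_{\alpha_i}}\in\alpha_i$ by (\ref{eq:near}), it suffices to show that $\pr{a}{c_\alpha}\in\theta$. If not, some $\delta\in\Lambda$ omits this pair. Extend $\delta$ to a value $\gamma$ of $a$ that omits it. As $F\sub\theta\sub\gamma$, some $p_i$ belongs to $\gamma$, and so $\alpha\sub\gamma$. Now (\ref{eq:approx}) gives $\pr{a}{c_\alpha}\in\alpha\sqcup\delta\sub\gamma$, a contradiction.

\medskip\noindent\textbf{Claim II.} The element $a$ solves $\Sy$ near $\theta$.

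\smallskip\noindent The element $a$ solves $\Sy$ on $\e(F_i)$, where $F_i:=F_{\alpha_i}\cup\{\pr{a}{c_{\alpha_i}}\}$. By Claim I, $F_i\sub\theta\sqcup\cg_\Q(p_i)$. So there is a finite $G$ with $F\sub G\sub\theta$ and $F_i\sub\cg_\Q(G\cup\{p_i\})$ for all $i$. Consequently,
\[
a\text{ solves }\Sy\text{ on }\e(G\cup\{p_i\})\qquad\text{for all }i.
\]
Let $\sigma\in\Sigma\cap\e(G)$, and suppose that $\pr{a}{\Sy(\sigma)}\notin\sigma$. Extend $\sigma$ to a value $\gamma$ of $a$ that omits this pair. Then $\gamma\in\Sigma$. Also, $\gamma$ contains $G$, hence $F$, hence some $p_i$. It follows that $\pr{a}{\Sy(\gamma)}\in\gamma$. By coherence $\pr{\Sy(\gamma)}{\Sy(\sigma)}\in\gamma$, so $\pr{a}{\Sy(\sigma)}\in\gamma$, a contradiction. Thus $a$ solves $\Sy$ on $\e(G)$.

\medskip
Claim II says that $\theta\in W$, contrary to the choice of $\theta$.
\end{proof}

\begin{cor}\label{cor:suff}
If $\Q$ is RCD, then $\qrgi\cup\qml$ globally represents $\Q$. If $\Q$ is any quasivariety with $\qml\sub\qrgi$, then every RCD algebra in $\Q$ is RGI-spectral.
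\end{cor}

\begin{proof}
Take for $\Sigma$ the smallest set allowed by Theorem~\ref{thm:main}.
\end{proof}

The next corollary is the main theorem of \cite{C26} without the near-unanimity term.

\begin{cor}\label{cor:univ}
Suppose that $\qrsi$ is almost universal. The following hold:
\begin{enumerate}
\item Every RCD algebra in $\Q$ is RGI-spectral.
\item An RCD algebra in $\Q$ is RGI if and only if it is RSI or has a critical pair.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{eq:sandwich}) and (\ref{eq:fsi}), $\qml=\qrfsi=\qrsi$. Apply Corollary~\ref{cor:suff} and Proposition~\ref{prop:crit}.
\end{proof}

In particular, every filtral quasivariety is RGI-spectral, since filtral quasivarieties are RCD and have an almost universal class of RSI members \cite[Section~7.4]{C26}. If we only assume that $\Q$ is RCD and $\qrfsi$ is almost universal, then $\qml\sub\qrfsi$, and so $\qrgi\cup\qrfsi$ globally represents $\Q$.

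\section{A converse to the representation theorem}\label{sec:converse}

We now show that a marked limit that is not RGI gives rise to an algebra with no global representation by RGI factors. In this section ``almost all $n$'' means all but finitely many $n\in\omega$.

Let $\B$ be a nontrivial algebra and $c\in B$. An \emph{approximation} of $\pr{\B}{c}$ is a sequence of maps $h_n\colon B\to S_n$, with each $\mathbf S_n$ RSI, such that:
\begin{itemize}
\item $h_n(c)$ is marked for all $n$;
\item each quantifier-free formula true of a tuple $\mathbf b$ in $\B$ is true of $h_n(\mathbf b)$ in $\mathbf S_n$ for almost all $n$.
\end{itemize}

The construction below prescribes the stalk at one limit point of the index space. This device is familiar from the study of Pierce stalks; see for instance \cite{Bu}.

\begin{lem}\label{lem:obstruction}
Suppose that $\Q$ is RCD. If $\B\in\Q$ is nontrivial and not RGI, and $\pr{\B}{c}$ has an approximation, then $\qrgi$ does not globally represent $\Q$.
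\end{lem}

\begin{proof}
Let
\[
A:=\Bigl\{x\in\prod_{n\in\omega}S_n:\text{there is $b\in B$ with $x(n)=h_n(b)$ for almost all $n$}\Bigr\}.
\]
This is the universe of a subalgebra $\A\in\Q$ of the product, and it is closed under changing finitely many coordinates. The element $b$ is determined by $x$, and $x\mapsto b$ is a homomorphism onto $\B$. Call its kernel $\eta$. A pair in $\eta$ agrees at almost all coordinates, and a pair outside $\eta$ differs at almost all coordinates.

Let $\pi_k$ be the kernel of the projection onto $\mathbf S_k$, and $\rho_k$ the kernel of the projection onto the remaining coordinates. Then $\pi_k\cap\rho_k=\Delta$ and $\pi_k\circ\rho_k=\nabla$. Suppose that $\Sigma\sub\rgic_\Q(\A)$ is a global spectrum.

\medskip\noindent\textbf{Claim I.} Each $\sigma\in\Sigma$ contains some $\pi_k$ or properly contains $\eta$.

\smallskip\noindent The congruences $\sigma\sqcup\pi_k$ and $\sigma\sqcup\rho_k$ have intersection $\sigma$ and relational product $\nabla$. By Proposition~\ref{prop:crit}, applied to $\A/\sigma$, one of them equals $\sigma$. So if $\sigma$ contains no $\pi_k$, it contains every $\rho_k$, and therefore $\eta$. Finally, $\sigma\neq\eta$ because $\B$ is not RGI.

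\medskip
Put $m_k:=h_k(c)$, and choose $m_k'\neq m_k$ in its monolith class.

\medskip\noindent\textbf{Claim II.} If $\pr xy\in\rho_k$, $x(k)=m_k$ and $y(k)=m_k'$, then $\pi_k$ is the only member of $\Sigma\cup\{\pi_k\}$ that omits $\pr xy$.

\smallskip\noindent The pair belongs to $\eta$, to $\pi_j$ for $j\neq k$, and to every $\Q$-congruence properly above $\pi_k$. Now use Claim I.

\medskip
As $\bigcap\Sigma=\Delta$, Claim II implies that every $\pi_k$ is in $\Sigma$. Let $m:=\langle m_n:n\in\omega\rangle\in A$. For finite $J\sub\omega$, let $m^J$ be obtained from $m$ by changing $m_k$ to $m_k'$ for $k\in J$. Define a system on $\Sigma$ by
\[
\Sy(\sigma):=\begin{cases}m^{\{k\}}&\text{if $\sigma=\pi_k$ with $k$ even},\\ m&\text{otherwise}.\end{cases}
\]

We check that $\Sy$ is a $\te$-system. Every $\sigma\in\Sigma$ contains a pair $p\notin\eta$. This is clear if $\sigma\supsetneq\eta$. If $\sigma\supseteq\pi_k$, take any pair outside $\eta$ and make its $k$th coordinates equal. Since $p$ differs at almost all coordinates, the set $J$ of even $k$ with $p\in\pi_k$ is finite. By Claim II, applied one coordinate at a time, $m^J$ solves $\Sy$ on $\e(p)$.

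A solution of $\Sy$ would differ from $m$ at every even coordinate and agree with $m$ at every odd one. No element of $A$ does this, so $\Sigma$ is not $\te$-complete.
\end{proof}

Approximations exist for small marked limits. The proof is the usual diagonal argument for the $\aleph_1$-saturation of reduced products modulo the Fr\'echet filter \cite{JO}.

\begin{lem}\label{lem:approx}
Suppose that the language is countable. If $\B$ is a marked limit at $c$ and $|B|\leq\aleph_1$, then $\pr{\B}{c}$ has an approximation.
\end{lem}

\begin{proof}
List the existential formulas true of $c$ as $\varphi_0,\varphi_1,\dots$, and choose an RSI algebra $\mathbf S_n$ with a marked element $h_n(c)$ that satisfies $\varphi_0,\dots,\varphi_n$. Enumerate $B$ without repetitions as $\langle b_\xi:\xi<|B|\rangle$, with $b_0=c$. We define the elements $h_n(b_\xi)$ by recursion on $\xi$, maintaining the following property: an existential formula true in $\B$ of elements already treated is true of their images in $\mathbf S_n$ for almost all $n$.

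At stage $\xi>0$ there are countably many earlier elements. So we can list as $\psi_0(x),\psi_1(x),\dots$ the existential formulas with earlier elements as parameters that are true of $b_\xi$. There are $N_0<N_1<\cdots$ such that $\exists x(\psi_0\wedge\dots\wedge\psi_k)$ holds in $\mathbf S_n$ for all $n\geq N_k$, when the parameters are replaced by their images. For $N_k\leq n<N_{k+1}$, let $h_n(b_\xi)$ be a witness to this formula. For $n<N_0$, choose it arbitrarily. This maintains the property.
\end{proof}

\subsection{Reducing the cardinality}

We need a downward L\"owenheim--Skolem theorem for global decomposability. For algebras that are not RFSI it follows from Proposition~\ref{prop:crit}.

\begin{lem}\label{lem:ls1}
Suppose that $\Q$ is RCD and the language is countable. Let $\B\in\Q$ be nontrivial and neither RFSI nor RGI, and let $c\in B$. Then $c$ lies in a countable nontrivial subalgebra of $\B$ that is not RGI.
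\end{lem}

\begin{proof}
Choose $p,q\in B^2\setminus\Delta$ such that $\alpha:=\cg^{\B}_\Q(p)$ and $\beta:=\cg^{\B}_\Q(q)$ intersect in $\Delta$. To each $\pr ab\in B^2$ we assign a finitely generated subalgebra $\mathbf C_{ab}$ as follows.

If $\pr ab\in\alpha\circ\beta$, take $\mathbf C_{ab}$ large enough that $\pr ab\in\cg_\Q^{\mathbf C_{ab}}(p)\circ\cg_\Q^{\mathbf C_{ab}}(q)$. This is possible because relative congruence generation is finitary. Otherwise, since $\pr ab$ is not critical, there is $w\in B^2\setminus\Delta$ with
\[
\pr ab\notin\cg^{\B}_\Q(\{p,w\})\circ\cg^{\B}_\Q(\{q,w\}),
\]
and we let $\mathbf C_{ab}$ be generated by the entries of $w$.

Let $\B_0$ be a countable subalgebra that contains $c$, the entries of $p$ and $q$, and $C_{ab}$ for all $a,b\in B_0$. A $\Q$-congruence generated in a subalgebra is contained in the one generated by the same pairs in a larger algebra. Hence $\cg_\Q^{\B_0}(p)$ and $\cg_\Q^{\B_0}(q)$ intersect in $\Delta$ and, by construction, have no critical pair. By Proposition~\ref{prop:crit}, $\B_0$ is not RGI.
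\end{proof}

For RFSI algebras, decomposability is a completeness property, which countable subalgebras need not inherit. We use an iterated ultrapower and a pressing-down argument instead. The method comes from the model theory of trees without undefinable branches (compare \cite{Sh}); the proof below is self-contained.

\begin{lem}\label{lem:ls2}
Suppose that the language is countable. Let $\B\in\qrfsi\setminus\qrgi$ and $c\in B$. Then some ultrapower of $\B$ has a nontrivial subalgebra $\M$ that contains the diagonal image of $c$, has at most $\aleph_1$ elements, and is not RGI.
\end{lem}

\begin{proof}
\noindent\textbf{Claim I.} There is a downward directed $K\sub\con_\Q(\B)\setminus\{\Delta\}$ such that $\bigcap K=\Delta$ and every coherent system on $K$ has a solution.

\smallskip\noindent Let $\Lambda\sub\con_\Q(\B)\setminus\{\Delta\}$ be a global spectrum. For $p\in B^2\setminus\Delta$ put $\bar p:=\bigcap(\Lambda\cap\e(p))$, and let $K$ be the set of all $\bar p$. Note that $p\in\bar p$. Given $p$ and $q$, there is $w\notin\Delta$ in $\cg_\Q(p)\cap\cg_\Q(q)$, and then $\bar w\sub\bar p\cap\bar q$. So $K$ is directed. Each member of $\Lambda$ contains a member of $K$, whence $\bigcap K=\Delta$.

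Let $\mathsf T$ be a coherent system on $K$. For $\delta\in\Lambda$ choose $p\in\delta\setminus\Delta$ and put $\Sy(\delta):=\mathsf T(\bar p)$. By directedness and coherence, the class of $\Sy(\delta)$ modulo $\delta$ does not depend on $p$. Thus $\mathsf T(\bar p)$ solves $\Sy$ on $\e(p)$ for every $p\notin\Delta$, and $\Sy$ is a $\te$-system. A solution of $\Sy$ is congruent to $\mathsf T(\bar p)$ modulo every member of $\Lambda\cap\e(p)$, hence modulo $\bar p$. This proves the claim.

\medskip
Fix an ultrafilter $D$ on $K$ containing the set $\{\lambda\in K:\lambda\sub\kappa\}$ for each $\kappa\in K$. We write $\aD\kappa$ for ``for all $\kappa$ in some member of $D$''. For a tuple $\mathbf k=\langle\kappa_1,\dots,\kappa_n\rangle$, we write $\aD\mathbf k$ for $\aD\kappa_1\cdots\aD\kappa_n$, in this order.

Call $y\colon K^n\to B$ \emph{Cauchy} if for each $\kappa\in K$ there is $x_\kappa\in B$ such that $\aD\mathbf k\ \pr{y(\mathbf k)}{x_\kappa}\in\kappa$. The system $\kappa\mapsto x_\kappa$ is then coherent. By Claim I, a single element can serve as $x_\kappa$ for all $\kappa$; we call it the \emph{limit} of $y$. For $f\colon K^{\ell+n}\to B$, define $f^{(\ell)}\colon K^\ell\to B$ by letting $f^{(\ell)}(\mathbf k)$ be the limit of $f(\mathbf k,\cdot)$ when this map is Cauchy, and $c$ otherwise.

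Choose $u,v\colon K\to B$ with $\pr{u(\kappa)}{v(\kappa)}\in\kappa\setminus\Delta$ for all $\kappa$. Let $\mathcal H$ be the least set of maps $K^n\to B$, $n\geq0$, that contains $u$, $v$ and the constant $c$, and is closed under the pointwise operations of $\B$, the insertion of dummy variables, and the operations $f\mapsto f^{(\ell)}$. The set $\mathcal H$ is countable.

For a point $\langle\kappa_\xi:\xi<\omega_1\rangle$ of $I:=K^{\omega_1}$ and a finite $s\sub\omega_1$, let $\mathbf k_s$ list the coordinates $\kappa_\xi$, $\xi\in s$, in increasing order of $\xi$. Declare a subset of $I$ that depends only on the coordinates in $s$ to be \emph{large} if its defining condition holds $\aD\mathbf k_s$. This does not depend on the choice of $s$. Since $\aD$ commutes with the Boolean connectives, the large sets have the finite intersection property. Extend them to an ultrafilter $U$ on $I$. A set depending on finitely many coordinates is then in $U$ exactly when it is large.

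For $f\in\mathcal H$ of arity $|s|$, let $f[s]\in B^I/U$ be the class of the map that sends a point of $I$ to $f(\mathbf k_s)$. These elements form a subalgebra $\M$ of $\B^I/U$. It contains the image of $c$ and has at most $\aleph_1$ elements. For $\xi<\omega_1$ put
\[
\theta_\xi:=\{\pr{f[s]}{g[t]}:\pr{f(\mathbf k_s)}{g(\mathbf k_t)}\in\kappa_\xi\text{ on a large set}\}.
\]
This is the kernel of the natural map from $\M$ into an ultraproduct of algebras $\B/\kappa$ with $\kappa\in K$. Hence it is a $\Q$-congruence.

We have $\theta_\xi\neq\Delta$, because it contains the pair of distinct elements $u[\{\xi\}]$, $v[\{\xi\}]$. If $\xi<\zeta$, then $\aD\kappa_\xi\aD\kappa_\zeta\ \kappa_\zeta\sub\kappa_\xi$, and so $\theta_\zeta\sub\theta_\xi$. Moreover, any two distinct elements of $B$ are separated by all sufficiently small members of $K$. It follows that if $f[s]\neq g[t]$ and $s\cup t\sub\xi$, then $\pr{f[s]}{g[t]}\notin\theta_\xi$. Thus $\bigcap_\xi\theta_\xi=\Delta$, and it only remains to prove the following.

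\medskip\noindent\textbf{Claim II.} The set $\{\theta_\xi:\xi<\omega_1\}$ is $\te$-complete.

\smallskip\noindent Let $\Sy$ be a $\te$-system on this set, and put $x_\xi:=\Sy(\theta_\xi)$. By coherence, $\pr{x_\xi}{x_\zeta}\in\theta_\xi$ for $\xi\leq\zeta$. Write
\[
x_\xi=f_\xi[s_\xi\cup t_\xi],\qquad\text{where }s_\xi\sub\xi\text{ and }t_\xi\cap\xi=\emptyset.
\]
For limit $\xi$, the finite set $s_\xi$ is bounded below $\xi$. By Fodor's lemma, a single countable ordinal bounds $s_\xi$ for uncountably many $\xi$. Since $\mathcal H$ is countable, there is an uncountable $E\sub\omega_1$ on which $f_\xi=f$ and $s_\xi=s$ are constant.

Take $\xi<\zeta$ in $E$ with $t_\xi\sub\zeta$. The relation $\pr{x_\xi}{x_\zeta}\in\theta_\xi$ says that
\[
\aD\mathbf k_s\ \aD\kappa_\xi\ \aD\mathbf k_{t_\xi\setminus\{\xi\}}\ \aD\mathbf k_{t_\zeta}\qquad\pr{f(\mathbf k_s,\mathbf k_{t_\xi})}{f(\mathbf k_s,\mathbf k_{t_\zeta})}\in\kappa_\xi.
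\]
So, $\aD\mathbf k_s$, the map $f(\mathbf k_s,\cdot)$ satisfies the Cauchy condition for all $\kappa$ in some member of $D$. Every element of $K$ contains one of these $\kappa$, and therefore the map is Cauchy.

Put $x:=f^{(|s|)}[s]$. Let $\nu\geq\min E$, and choose $\zeta\in E$ with $\zeta>\nu$. By the definition of the limit,
\[
\aD\mathbf k_s\ \forall\kappa_\nu\ \aD\mathbf k_{t_\zeta}\qquad\pr{f^{(|s|)}(\mathbf k_s)}{f(\mathbf k_s,\mathbf k_{t_\zeta})}\in\kappa_\nu.
\]
Hence $\pr{x}{x_\zeta}\in\theta_\nu$, and so $\pr{x}{x_\nu}\in\theta_\nu$. By coherence the same holds for $\nu<\min E$. Thus $x$ is a solution.
\end{proof}

Together with Theorem~\ref{thm:main}, these lemmas give the characterization.

\begin{thm}\label{thm:char}
Let $\Q$ be an RCD quasivariety that has a countable language or is finitely generated. The following are equivalent:
\begin{enumerate}
\item $\Q$ is RGI-spectral.
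\item $\qrgi$ globally represents $\Q$.
\item Every marked limit is RGI.
\end{enumerate}
If $\Q$ is finitely generated, they are also equivalent to:
\begin{enumerate}[resume]
\item Every nontrivial subalgebra of an RSI algebra $\mathbf S$ that contains a marked element of $\mathbf S$ is RGI.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is in Corollary~\ref{cor:suff}. For finitely generated $\Q$, Remark~\ref{rem:ml} gives (3)$\Leftrightarrow$(4).

To prove (2)$\Rightarrow$(3), let $\B$ be a marked limit at $c$ that is not RGI. By Lemma~\ref{lem:obstruction}, it suffices to find such a pair $\pr{\B}{c}$ that has an approximation. If $\Q$ is finitely generated, take every $h_n$ to be the embedding given by Remark~\ref{rem:ml}.

Suppose that the language is countable. A nontrivial subalgebra of $\B$, or of an ultrapower of $\B$, that contains $c$ is again a marked limit at $c$. So Lemmas~\ref{lem:ls1} and~\ref{lem:ls2} allow us to assume that $|B|\leq\aleph_1$. Now apply Lemma~\ref{lem:approx}.
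\end{proof}

\subsection{Lattices and G\"odel algebras}

Note that a direct product of two nontrivial members of $\Q$ is never RGI, as its two projection kernels form a global spectrum.

\begin{cor}
A variety of lattices is globally represented by its GI members if and only if it consists of distributive lattices.
\end{cor}

\begin{proof}
Corollary~\ref{cor:univ} covers the distributive case. Any other variety contains $\mathbf M_3$ or $\mathbf N_5$. Both are SI, and each has a sublattice isomorphic to $\mathbf 2\times\mathbf 2$ that contains a marked element. This sublattice is a marked limit and is not GI, so Theorem~\ref{thm:char} applies.
\end{proof}

The example in \cite[Section~7.1]{C26} shows that almost universality of $\qrfsi$ does not make $\Q$ RGI-spectral. The algebra built there does, however, have a global spectrum of CMI congruences. G\"odel algebras, that is, the Heyting algebras in the variety generated by chains, exhibit a stronger failure. They have a majority term, and their FSI members, the nontrivial chains, form an almost universal class.

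\begin{cor}\label{cor:godel}
No variety of Heyting algebras that contains all G\"odel algebras is globally represented by its GI members.
\end{cor}

\begin{proof}
Let $\B$ be the Heyting chain $0<1<2<\dots<\top$. Each finite subset of $B$ lies in a finite subalgebra, which is SI with $\top$ marked. So $\B$ is a marked limit at $\top$.

For $n\geq1$, let $\theta_n$ collapse the interval $[n,\top]$ and nothing else. These congruences differ from $\Delta$ and intersect in $\Delta$. Let $\Sy$ be a coherent system on them. If $\Sy(\theta_n)=j<n$ for some $n$, then $j$ is a solution. Otherwise $\top$ is a solution. Hence $\B$ is not GI, and Theorem~\ref{thm:char} applies.
\end{proof}

\begin{rem}
The abstract of \cite{GV} lists Heyting algebras among the varieties that have a representing class of globally indecomposable algebras. By Corollary~\ref{cor:godel}, that statement cannot be read with the definition of \cite{C26}, which is the one used here; we have not been able to compare the two definitions. The distinction matters for algebras like the chain $\B$ above, which becomes indecomposable if only $\te$-compact spectra are admitted.
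\end{rem}

\subsection{Almost universality is not necessary}

Let $\mathbf S$ be the distributive lattice obtained by placing two new elements $m<m'$ above $\mathbf 2\times\mathbf 2$, expanded by the operation
\[
g(z,x,y):=\begin{cases}m&\text{if $z\in\{m,m'\}$ and $x=y$},\\ m'&\text{if $z\in\{m,m'\}$ and $x\neq y$},\\ z&\text{otherwise}.\end{cases}
\]

\begin{prop}
The variety $\mathcal V$ generated by $\mathbf S$ is GI-spectral, although the SI algebra $\mathbf S$ has a nontrivial subalgebra that is not GI.
\end{prop}

\begin{proof}
Let $\mathbf T$ be a nontrivial subalgebra of $\mathbf S$ that meets $\{m,m'\}$. Then it contains both elements. The equivalence relation $\mu$ that identifies only $m$ and $m'$ is a congruence of $\mathbf T$. It is the monolith, since $\pr{g(m,x,x)}{g(m,x,y)}=\pr{m}{m'}$ for $x\neq y$.

On the proper quotients of such a $\mathbf T$, and on all other subalgebras of $\mathbf S$, the operation $g$ is the first projection. By J\'onsson's lemma, the SI members of $\mathcal V$ are therefore the algebras $\mathbf T$ above, whose marked elements are $m$ and $m'$, and the two-element lattice with $g$ a projection. So every marked limit is SI, and $\mathcal V$ is GI-spectral. On the other hand, $\mathbf 2\times\mathbf 2$ is a directly decomposable subalgebra of $\mathbf S$.
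\end{proof}

This also shows that $\qml$ cannot be replaced in Theorem~\ref{thm:char} by the class of all nontrivial members of $\ispu(\qrsi)$.

\subsection{Relative distributivity cannot be dropped}

Let $\A$ be the Boolean algebra of subsets of $\{1,2,3,4\}$, with a constant for each of its elements. For $X\sub\{1,2,3,4\}$, let $\theta_X$ be the kernel of $a\mapsto a\cap X$. We write $\theta_{12}$ for $\theta_{\{1,2\}}$, and so on. Let $\mathcal R$ be the quasivariety generated by the four quotients of $\A$ modulo $\theta_3$, $\theta_{12}$, $\theta_{23}$ and $\theta_{234}$.

\begin{prop}
The quasivariety $\mathcal R$ has a majority term and $\mathcal R_{\mathrm{RSI}}$ is almost universal. The algebra $\A$ belongs to $\mathcal R$ and has no global representation with factors in $\mathcal R_{\mathrm{RGI}}$.
\end{prop}

\begin{proof}
The lattice median is a majority term. The four generators are finite and have no proper subalgebras. Hence each RSI algebra is isomorphic to one of them, and $\mathcal R_{\mathrm{RSI}}$ is almost universal.

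The only homomorphism from $\A$ to a generator is the quotient map. So the relative congruences of $\A$ are the intersections of the four given ones:
\[
\nabla,\ \theta_3,\ \theta_{12},\ \theta_{23},\ \theta_{123},\ \theta_{234},\ \Delta.
\]
In particular $\A\in\mathcal R$. Every coherent system on $\{\theta_{12},\theta_3\}$ or on $\{\theta_{123},\theta_{234},\theta_{23}\}$ has a solution. Therefore $\theta_{123}$ and $\Delta$ are not RGI-congruences.

Let $\Sigma\sub\{\theta_3,\theta_{12},\theta_{23},\theta_{234}\}$ have intersection $\Delta$. Then $\Sigma$ contains $\theta_{12}$ and $\theta_{234}$. Assign $\{2\}$ to $\theta_{12}$, and $\emptyset$ to the other members of $\Sigma$. This is a $\te$-system, because $A$ is finite and $\theta_{12}$ is incomparable with the other members. A solution would both contain and omit $2$.
\end{proof}

\section{Implication algebras: a case study}\label{sec:impl}

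Implication algebras are the members of the variety $\mathcal I$ generated by $\mathbf 2=\langle\{0,1\},\to\rangle$. This variety is congruence-distributive and has no near-unanimity term \cite{M71,M78}. By J\'onsson's lemma, $\mathbf 2$ is its only FSI member. Thus Corollary~\ref{cor:univ} applies to $\mathcal I$, while the main theorem of \cite{C26} does not.

For a Boolean algebra $\B$ with at least four elements, let $\B^{-}$ be the implication algebra with universe $B\setminus\{0\}$ and operation $x\to y=\neg x\vee y$. Finite implication algebras were represented by means of the finite algebras $\B^-$ in \cite{C10}. The algebra $\mathcal P(\mathbb N)^-$ is used in \cite[Example~4.8]{CKM}, in connection with epimorphisms, where its closeness to $\mathcal P(\mathbb N)$ modulo every nonidentity congruence is also noted.

\begin{thm}
The variety $\mathcal I$ is GI-spectral. Up to isomorphism, its GI members are $\mathbf 2$ and the algebras $\B^-$, where $\B$ is any Boolean algebra with at least four elements.
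\end{thm}

\begin{proof}
Only the second assertion needs proof. Embed $\A\in\mathcal I$ in a power of $\mathbf 2$, and replace each tuple by its set of zeros. Then $A$ is a family of sets closed under difference, with $a\to b=b\setminus a$. Let $R$ be the ring of finite unions of members of $A$, and write $\oplus$ for symmetric difference. If $r\in R$ and $r\sub a\in A$, then $a\setminus r\in A$, and so $r=a\setminus(a\setminus r)\in A$. Thus $A$ is a down-set of $R$.

For an ideal $I$ of $R$ put $\theta_I:=\{\pr ab\in A^2:a\oplus b\in I\}$. We check that $I\mapsto\theta_I$ is an isomorphism from the ideal lattice of $R$ onto $\con(\A)$. It is an order embedding, because $I$ consists of the finite unions of members of $I\cap A=\emptyset/\theta_I$.

Given a congruence $\theta$, put $N:=\emptyset/\theta$. If $b\sub a\in N$, then $b=b\setminus\emptyset\mathrel\theta b\setminus a=\emptyset$. So $N$ is a down-set, and the finite unions of its members form an ideal $I$. If $a\in A$ is such a union, subtracting its parts one at a time shows that $a\in N$. Hence $I\cap A=N$. Finally, $a\mathrel\theta b$ if and only if $a\setminus b$ and $b\setminus a$ are in $N$; for the backward implication use $a\setminus(a\setminus b)=b\setminus(b\setminus a)$. Thus $\theta=\theta_I$.

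Let $I,J$ be nonzero ideals with $I\cap J=\{\emptyset\}$, and let $\pr ab\in\theta_{I\vee J}$. Choose $r\in R$ with $r\oplus a\in I$ and $r\oplus b\in J$. For any ideal $K$ we have $(I\vee K)\cap(J\vee K)=K$. So $\pr ab\in\theta_{I\vee K}\circ\theta_{J\vee K}$ if and only if $x\oplus r\in K$ for some $x\in A$. Consequently $\pr ab$ is critical for $\theta_I,\theta_J$ if and only if
\begin{equation}\label{eq:impl}
r\notin A,\quad\text{and for each nonempty $k\in R$ there is $x\in A$ with $x\oplus r\sub k$.}
\end{equation}

Suppose that $\A$ is GI and not isomorphic to $\mathbf 2$. Then $\A$ is not FSI, so ideals $I,J$ as above exist, and Proposition~\ref{prop:crit} provides $r$ satisfying (\ref{eq:impl}). From $x\oplus r\sub k$ we get $r\setminus k\sub x$. Hence $r\setminus k\in A$ for every nonempty $k\in R$. As $r\notin A$, no such $k$ is disjoint from $r$. Therefore $r$ is the largest element of $R$, and $A=R\setminus\{r\}$. Taking complements, $\A\cong\B^-$, where $\B$ is the Boolean algebra $R$. It has at least four elements because $I$ and $J$ are nonzero.

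Conversely, let $R$ be a Boolean algebra of sets with largest element $r$ and at least four elements, and let $A:=R\setminus\{r\}$. Pick $a\in R\setminus\{\emptyset,r\}$ and put $b:=r\setminus a$. Let $I$ and $J$ be the ideals generated by $b$ and $a$, respectively. Then (\ref{eq:impl}) holds with $x=r\setminus k$, so $\pr ab$ is critical and $\A$ is GI.
\end{proof}

If $\B$ is infinite, then $\B^-$ is not a subdirect product of finitely many copies of $\mathbf 2$. So every class that globally represents $\mathcal I$ contains algebras of infinite subdirect width.

\begin{thebibliography}{99}

\bibitem{Bu} S.~Burris, \emph{Boolean products of indecomposables}, note available from the author's web page at the University of Waterloo.

\bibitem{BS} S.~Burris and H.~P.~Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{C10} M.~Campercholi, \emph{Algebraically expandable classes of implication algebras}, Internat. J. Algebra Comput. \textbf{20} (2010), 605--617.

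\bibitem{C26} M.~Campercholi, \emph{Global representations of algebras with a near-unanimity term}, arXiv:2609.01445 (2026).

\bibitem{CVZ} M.~Campercholi, D.~Vaggione and G.~Zigar\'an, work on global representations of finite RCD algebras, as cited in \cite{C26}.

\bibitem{CKM} L.~Carai, M.~Kurtzhals and T.~Moraschini, \emph{Epimorphisms between finitely generated algebras}, arXiv:2402.14745 (2024).

\bibitem{GV} H.~Gramaglia and D.~Vaggione, \emph{Birkhoff-like sheaf representation for varieties of lattice expansions}, Studia Logica \textbf{56} (1996), 111--131.

\bibitem{JO} B.~J\'onsson and P.~Olin, \emph{Almost direct products and saturation}, Compositio Math. \textbf{20} (1968), 125--132.

\bibitem{KC} P.~H.~Krauss and D.~M.~Clark, \emph{Global subdirect products}, Mem. Amer. Math. Soc., no.~210 (1979).

\bibitem{M71} A.~Mitschke, \emph{Implication algebras are 3-permutable and 3-distributive}, Algebra Universalis \textbf{1} (1971), 182--186.

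\bibitem{M78} A.~Mitschke, \emph{Near unanimity identities and congruence distributivity in equational classes}, Algebra Universalis \textbf{8} (1978), 29--32.

\bibitem{Sh} S.~Shelah, \emph{Models with second order properties II. Trees with no undefined branches}, Ann. Math. Logic \textbf{14} (1978), 73--87.

\bibitem{V19} D.~Vaggione, \emph{Baker--Pixley theorem for algebras in relatively congruence distributive quasivarieties}, Internat. J. Algebra Comput. \textbf{29} (2019), 459--480.

\bibitem{V22} D.~Vaggione, \emph{BL-global representations}, Internat. J. Algebra Comput. \textbf{32} (2022), 1545--1566.

\end{thebibliography}

\end{document}
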